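\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\head}[1]{\vskip 10pt\noindent{\bf #1}}
\newcommand{\state}[1]{\vskip 10pt\noindent{\it #1}.}

\begin{document}

\begin{center}
{\large\bf The dispersionless 2D Toda equation: wave fronts,}
\vskip 8pt
{\large\bf scattering data and the breaking}
\vskip 8pt
{\large\bf of all compactly supported waves}
\vskip 15pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The formal inverse spectral transform of Manakov and Santini predicts that small
localized solutions of the dispersionless Toda equation
$(e^{\varphi})_{tt}=\Delta\varphi$ in the plane break after a long time. The known
rigorous versions of this prediction require small data that are radial or generic.
We prove that every nonzero, smooth, compactly supported initial condition, whatever
its size and sign, leads to blow-up of the gradient in finite time. To this end
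i) we read the Lax pair as a family of wave fronts that develop no caustics and carry
conserved scattering data; ii) we show that, for a global solution, a front that is
initially straight never overlaps itself; iii) we deduce that, at large times, the
scattered fronts lie in a layer too thin for the available energy to deflect them;
iv) we show that only the zero solution deflects no front.
\end{abstract}

\section{Introduction}

Commuting vector fields are a classical source of integrable equations in several
dimensions \cite{ZS}. Manakov and Santini built a formal Inverse Spectral Transform
(IST) for such equations \cite{MS1}, and used it to describe wave breaking for the
dispersionless Kadomtsev-Petviashvili (dKP) equation \cite{MS2} and to find exact
solutions that break \cite{MS4}. Their method has been made rigorous for the Pavlov
equation \cite{GSW,Wu}, whose small localized solutions do not break.

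The subject of this paper is the Cauchy problem for the wave form of the two
dimensional dispersionless Toda (2ddT) equation,
\begin{equation}\label{toda}
(e^{\varphi})_{tt}=\Delta\varphi,\qquad
\varphi(x,0)=\varphi_0(x),\qquad \varphi_t(x,0)=\varphi_1(x),\qquad x\in\RR^2,
\end{equation}
with real data $\varphi_0,\varphi_1\in C_c^\infty(\RR^2)$. The equation governs a class
of self-dual Einstein spaces \cite{BF} and of Einstein-Weyl spaces \cite{Ward}. It is
also the hyperbolic geometric flow of the metric $g_t=e^{\varphi}|dx|^2$ \cite{KLX}.
In \cite{MS3}, Manakov and Santini solved its Cauchy problem formally. Assuming the
data small, they found that the solution breaks in the longtime regime, in the same
way as a dKP wave.

The rigorous results of this type also concern small data. Alinhac \cite{Al} proved
blow-up for quasilinear wave equations in the plane under a nondegeneracy condition on
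the radiation field. In the variable $u=e^\varphi-1$, equation (\ref{toda}) has the form
$u_{tt}=\mathrm{div}(c^2(u)\nabla u)$. For this class, small radial data were treated in
\cite{LWY}, and small nondegenerate data in \cite{DWY}. For irrotational compressible
flow in three dimensions, Klainerman, Wang, Yang and Yu \cite{KWYY} have recently proved
shock formation for compactly supported data under the sole assumption of smallness.
For data of any size, John \cite{John} proved unconditional blow-up for the semilinear
equation $u_{tt}-\Delta u=u_t^2$ in three dimensions. His theorem for quasilinear
equations in divergence form, like those of Sideris \cite{Sid} for gas dynamics,
requires the data to satisfy an inequality.

We use integrability to remove all such restrictions for (\ref{toda}). Set
\[
h=\varphi/2,\quad v=e^{h},\quad b=h_t,\quad
n(\vartheta)=(\cos\vartheta,\sin\vartheta),\quad
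\tau(\vartheta)=(-\sin\vartheta,\cos\vartheta),
\]
and define on $\RR^2\times S^1$ the vector fields
\[
N=v^{-1}\big(n\cdot\nabla+(\tau\cdot\nabla h)\partial_\vartheta\big),\qquad
P=v^{-1}\big(\tau\cdot\nabla-(n\cdot\nabla h)\partial_\vartheta\big),\qquad
V=\partial_\vartheta .
\]
On the unit circle $\lambda=e^{-i\vartheta}$ of the spectral parameter, the Lax pair of
the 2ddT equation \cite{TT}, in the form used in \S 3 of \cite{MS3}, is
\begin{equation}\label{lax}
\hat L_1=P+bV,\qquad \hat L_2=\partial_t+N ,
\end{equation}
up to a factor $v$ in the first operator.

Fix $R$ such that the data are supported in the open disk $|x|<R$, and let
$D_t=\{|x|\le R+t\}$. We use the following facts from the local theory of quasilinear
wave equations (see \cite{Hor,Maj}). Problem (\ref{toda}) has a unique smooth solution
on a maximal interval $[0,t_*)$, supported at time $t$ in the interior of $D_t$. If
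$t_*<\infty$, then
\begin{equation}\label{blowup}
\int_0^{t_*}\big(\|\varphi_t\|_{L^\infty}+\|\nabla\varphi\|_{L^\infty}\big)\,dt=\infty .
\end{equation}
Indeed, if the integral is finite then $\varphi$ is bounded, and the usual energy
estimates for $\varphi_{tt}-e^{-\varphi}\Delta\varphi=-\varphi_t^2$ bound all Sobolev
norms up to $t_*$.

\state{Theorem} Let $\varphi_0,\varphi_1\in C_c^\infty(\RR^2)$ be real and not both zero.
Then the solution of (\ref{toda}) has a finite lifespan $t_*$, and its gradient blows up
in the sense of (\ref{blowup}).

\head{Remark 1} The Cauchy problem of \cite{MS3} is $(e^{\phi_t})_t=\Delta\phi$, with
localized data $\phi,\phi_t$. If these are smooth, compactly supported and not both zero,
the Theorem applies to $\varphi=\phi_t$, whose data are $\phi_t$ and
$e^{-\phi_t}\Delta\phi$. By the symmetry $t\to-t$, every such solution breaks in the past
as well.

\head{Remark 2} Localization in both space directions is essential. The function
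$\varphi=\ln(1+t)$ solves the equation for all $t\ge0$. Moreover, by \cite{KLX}, the data
$\varphi_0=0$, $\varphi_1=\varphi_1(x_1)\ge0$ with $\varphi_1\in C_c^\infty(\RR)$ give a
solution that is smooth for all $t\ge0$. Thus the Theorem is false in one space
dimension. It is conjectured in \cite{KLX} that a suitable initial velocity makes a
complete metric on the plane flow for all time. By the Theorem, for a nontrivial
compactly supported conformal perturbation of the flat metric, no compactly supported
conformal velocity does so.

\head{Remark 3} The proof uses only the direct spectral problem, and does not justify the
Riemann-Hilbert inversion of \cite{MS3}. It proceeds by contradiction. Unlike the small
data results quoted above, it gives no formula for $t_*$ and no description of the
singularity. In particular, we do not claim that $\varphi$ stays bounded.

\vskip 10pt
In \S 2 we describe the flows of (\ref{lax}), the scattering data and the conserved
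quantities. In \S 3 we prove that, for a global solution, a simple undeflected front
never overlaps itself. In \S 4 we study the fronts at large times and show that they
cannot be deflected. In \S 5 we exclude trapped fronts and complete the proof.

\section{Fronts, rays and scattering data}

In this section we collect the exact identities satisfied by any smooth solution of
(\ref{toda}).

\head{The two flows}. We regard the phase space $\RR^2\times S^1$ as the unit circle
bundle of $g_t=v^2|dx|^2$. This metric has length element $dl=v|dx|$ and curvature
$K=-v^{-2}\Delta h$. The field $N$ generates its geodesic flow, while $P$ moves the base
point in the direction $\tau$ and transports the direction $n$ by parallelism. One has
\[
\begin{gathered}
{}[V,N]=P,\qquad [V,P]=-N,\qquad [N,P]=KV,\\
[\partial_t,N]=-bN+(Pb)V,\qquad [\partial_t,P]=-bP-(Nb)V .
\end{gathered}
\]
Equation (\ref{toda}) is equivalent to $b_t+2b^2+K=0$. Therefore
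\begin{gather}
[\hat L_2,\hat L_1]=-2b\hat L_1,\qquad [\hat L_2,N]=-bN+(Pb)V,\qquad
[\hat L_2,V]=bV-\hat L_1, \label{comm2}\\
[\hat L_1,N]=b\hat L_1-(K+Nb+b^2)V,\qquad [\hat L_1,V]=N. \label{comm1}
\end{gather}

We call the orbits of $\hat L_1$ at a fixed time {\it fronts}, and those of $\hat L_2$
{\it rays}. A front projects to an immersed plane curve with tangent $\tau$ and normal
$n$, whose geodesic curvature towards $n$ is $-b$. It is thus a magnetic geodesic of
$g_t$ in the sense of \cite{DPSU}. We call it {\it simple} if this curve has no double
point. A ray moves with velocity $n/v$. By (\ref{comm2}), the ray flow carries fronts to
fronts. The surfaces that they sweep out are Cartan's totally geodesic null surfaces of
the Einstein-Weyl geometry \cite{Cartan,Ward}; see \cite{LM} for their use in a different
global problem.

Two elementary facts will be used often. First, fronts are straight outside $D_t$, so a
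front that leaves $D_t$ never returns. Second, a ray that is not in the interior of $D_t$
at time $t$ has moved along a straight line, outside the support of $\varphi$, at all
earlier times.

\head{Scattering data}. For a label $(\xi,\theta)\in\RR\times S^1$, consider the front at
$t=0$, parametrized by arclength $\eta$, such that
\[
x=\xi\, n(\theta)+\eta\,\tau(\theta),\qquad \vartheta=\theta
\qquad\mbox{for }\eta\le-R .
\]
Let $(x,\vartheta)(\xi,\theta,\eta,t)$ be its image under the ray flow. At each time,
distinct triples $(\xi,\theta,\eta)$ give distinct points of the phase space. Put
$\mu=\exp\int_0^t b\,dt'$, the integral being taken along the ray. This quantity plays
the role of the inverse foliation density of \cite{Chr}.

Write $\partial_\xi=JN+J_1V+J_2\hat L_1$. The fields $\partial_\eta$ and $\partial_\xi$
commute with $\hat L_2$, so (\ref{comm2}) gives
\begin{equation}\label{mu}
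\partial_\eta=\mu^2\hat L_1,\qquad dl=\mu^2d\eta,\qquad J=\mu\,J|_{t=0}.
\end{equation}
At $t=0$ the field $\partial_\xi$ also commutes with $\hat L_1$, and (\ref{comm1}) gives
the Jacobi equation
\begin{equation}\label{jacobi}
J_{\eta\eta}+(K+Nb+b^2)J=0\qquad(t=0).
\end{equation}

For large data, a front might stay in $D_0$ forever. We say that it {\it escapes} if, at
$t=0$, it lies outside $D_0$ for large $\eta$. Following $\vartheta$ continuously, we then
have, for large $\eta$,
\begin{equation}\label{sigma}
\vartheta=\theta':=\theta+\sigma_2(\xi,\theta),\qquad
x\cdot n(\theta')-t=\xi':=\xi+\sigma_1(\xi,\theta).
\end{equation}
This holds at every time with the same $\vec\sigma=(\sigma_1,\sigma_2)$, because distant
rays are straight. The escaping labels form an open set, on which $\vec\sigma$ is smooth.
The map $(\xi,\theta)\mapsto(\xi',\theta')$ is the inverse of the scattering map of
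\cite{MS3}. We call a front {\it transparent} if it escapes and $\vec\sigma=0$. The
fronts with $|\xi|\ge R$ are initially straight lines, so they are transparent, and
$J|_{t=0}=1$ on them.

\head{Hamiltonian structure}. Let $\phi_0$ be the logarithmic potential that solves
$\Delta\phi_0=e^{\varphi_0}\varphi_1$, and let $\phi=\phi_0+\int_0^t\varphi\,dt'$. Then
\begin{equation}\label{phi}
\Delta\phi=(e^\varphi)_t=2bv^2,\qquad \phi=\phi_0\ \mbox{ outside }D_t,\qquad
|\nabla\phi_0|\le \frac{C}{1+|x|}.
\end{equation}
With the notation $*du=u_{x_1}dx_2-u_{x_2}dx_1$, the coframe dual to $N,P,V$ is
\[
\omega_1=v\,n\cdot dx,\qquad \omega_2=v\,\tau\cdot dx,\qquad \omega_3=d\vartheta+*dh .
\]
At fixed time, $d\omega_2=\omega_1\wedge\omega_3$. By (\ref{phi}), the action form
$\alpha=\omega_2-\frac12*\!d\phi$ therefore satisfies
\begin{equation}\label{form}
d(\alpha+\vartheta\,dt)=(\omega_1-dt)\wedge(\omega_3-b\,\omega_2).
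\end{equation}
Both factors on the right vanish on $\hat L_1$ and $\hat L_2$. In the variables
$(\xi,\theta,\eta,t)$, this closed form is thus a multiple of $d\xi\wedge d\theta$, with a
coefficient independent of $\eta$ and $t$. Evaluating it on the incoming end, and on the
outgoing end of an escaping front, we find
\begin{equation}\label{area}
d(\alpha+\vartheta\,dt)=d\xi\wedge d\theta=d\xi'\wedge d\theta' .
\end{equation}
Multiplying by $\omega_2$ at fixed time gives Santal\'o's formula
\begin{equation}\label{liou}
dl\,d\xi\,d\theta=v^2\,d^2x\,d\vartheta .
\end{equation}

\head{Energy and action at large times}. From now on we assume that
\begin{equation}\label{global}
t_*=\infty ,
\end{equation}
and our aim is to show that the data vanish. The letters $C,c$ denote positive constants
independent of $t$, and $r=R+t$ is the radius of $D_t$.

By (\ref{phi}),
\[
\partial_t\Big(\tfrac12|\nabla\phi|^2+(\varphi-1)e^\varphi+1\Big)
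=\mathrm{div}(\varphi\nabla\phi).
\]
We integrate over the fixed disk $D_t$ from time $0$ to time $t$. There is no flux through
its boundary, and the initial energy in it is $O(\ln t)$. The inequality $\ln v\ge1-1/v$
gives $(\varphi-1)e^\varphi+1\ge(v-1)^2$. Hence, for large $t$,
\begin{equation}\label{energy}
\int_{D_t}f^2\,d^2x\le C\ln t,\qquad f:=|v-1|+\tfrac12|\nabla\phi| .
\end{equation}
Along a front $\alpha=(v-\frac12 n\cdot\nabla\phi)|dx|$, so that
\begin{equation}\label{compare}
|dx|\le\alpha+f|dx|,\qquad dl\le\alpha+f|dx| .
\end{equation}

Let $(\xi,\theta)$ range over a compact set of escaping labels with $\xi<R$. For large
$t$, the front meets $D_t$ in a single arc $\Gamma_{\xi,\theta}$. This arc crosses
$\partial D_t$ transversally at its end points
\[
(t+\xi)n(\theta)-p_-\tau(\theta),\qquad (t+\xi')n(\theta')+p_+\tau(\theta'),
\]
where $p_-=\sqrt{r^2-(t+\xi)^2}$ and $p_+=\sqrt{r^2-(t+\xi')^2}$ are $O(\sqrt t)$. We
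claim that, uniformly in the label,
\begin{equation}\label{action}
\int_{\Gamma_{\xi,\theta}}\alpha=p_-+p_++\sigma_2\,t+O(\ln t).
\end{equation}
Take the piece of the initial front between $\xi n(\theta)-r\tau(\theta)$ and
$\xi'n(\theta')+r\tau(\theta')$. By (\ref{area}), the form $\alpha+\vartheta\,dt$ is closed
on the rectangle that this piece sweeps out up to time $t$. By (\ref{phi}), its integral
over the initial side is $2r+O(\ln t)$. Its integrals over the two lateral sides, which
are straight rays, are $\theta t+O(1)$ and $\theta't+O(1)$. The final side consists of
$\Gamma_{\xi,\theta}$ and of two straight segments, which contribute $r-p_\pm+O(1)$.
Stokes' theorem now gives (\ref{action}).

\section{Absence of overlapping}

By (\ref{mu}), a front has no caustic as long as the solution is smooth. It could still
wrap around a slow region and cross itself. In this section we show that
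(\ref{global}) excludes this possibility.

A simple transparent front divides the plane into two sides. The side into which $n$
points is {\it ahead} of it, and the other is {\it behind} it.

\state{Proposition 1} Assume (\ref{global}). Let the front $(\xi,\theta)$ be transparent,
and simple at $t=0$. Then the map $(\eta,t)\mapsto x(\xi,\theta,\eta,t)$ is injective on
$\RR\times[0,\infty)$, and for $t>0$ its values lie strictly ahead of the initial front.

\head{Remark 4} Let $F$ be a proper local diffeomorphism of a closed half plane into
$\RR^2$, injective on the boundary. The number of preimages is constant on each side of
the boundary curve. If it equals $1$ at one point and $0$ at another, both off the curve,
then $F$ is a diffeomorphism onto one closed side.

For fixed $t$, $\theta$ and $\xi_0\le-R$, this applies to
$(\xi,\eta)\mapsto x(\xi,\theta,\eta,t)$ on $\{\xi\le\xi_0\}$. Indeed, this map is
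injective on the boundary by Proposition 1, and over the exterior of $D_t$ it is the rigid
motion $(t+\xi)n(\theta)+\eta\tau(\theta)$. By (\ref{mu}), its Jacobian is given by
\begin{equation}\label{jac}
v^2d^2x=\mu^3d\xi\,d\eta .
\end{equation}
Thus the fronts with $\xi\le\xi_0$ foliate the closed side behind the front
$(\xi_0,\theta)$.

\head{Remark 5} The proof adapts two ideas from the geometry of surfaces: the description
of the cut locus as a graph whose end points are focal points \cite{Myers}, and the
Fiala-Hartman inequality for inner parallel curves \cite{Har}. The 2ddT equation turns
the latter into a bound on the lifetime of a region enclosed by fronts.

\state{Proof} We write $x(\eta,t)$ for the map, and $H$ for the closed side behind the
initial front. Since $x_t=n/v$ and $x_\eta=\mu^2\tau/v$, the map is a local
diffeomorphism. It is proper on each strip $0\le t\le t_1$.

\vskip 5pt\noindent
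a) {\it The arrival time}. Put $T=0$ on $H$. Off $H$, let $T(x)$ be the least $t$ such
that $x=x(\eta,t)$ for some $\eta$, and let $T(x)=\infty$ if there is none. Then
$T:\RR^2\to[0,\infty]$ is continuous.

Each local inverse of the map defines a smooth {\it branch} $t=T_j(x)$, with
$\nabla T_j=v(x,T_j)\,n_j$, where $n_j$ is the normal of the front. We call a branch
{\it active} at $x$ if $T_j(x)=T(x)$. Near a point where $0<T<\infty$, the function $T$
is the minimum of the finitely many branches active at that point. Their normals are
distinct, since distinct values of $\eta$ give distinct points of the phase space. Just
ahead of the initial front, only one branch is active. In particular, $T$ is locally
Lipschitz where it is finite, and $|\nabla T|\le v(x,T)$.

Let $\mathcal C$ be the set of points at which at least two branches are active. We claim
that
\begin{equation}\label{ray}
T(x(\eta,t))=t\quad\Longrightarrow\quad
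T(x(\eta,s))=s,\ \ x(\eta,s)\notin\mathcal C\qquad(0\le s<t).
\end{equation}
Indeed, $\delta(s)=s-T(x(\eta,s))$ is nonnegative and satisfies, almost everywhere on
$[0,t]$,
\[
\dot\delta\ge1-\frac{v(x,T)}{v(x,s)}\ge-C_t\,\delta .
\]
So $\delta(t)=0$ forces $\delta=0$ on $[0,t]$. If another branch $T_j$ were active at
$x(\eta,s)$, it would grow along the ray at the rate $n_j\cdot n<1$, and $\delta$ would be
positive just after $s$. This proves (\ref{ray}).

\vskip 5pt\noindent
b) {\it The set $\mathcal C$ is a graph without end points or cycles}. Suppose that
$m\ge2$ branches are active at $x_0$. Their normals are distinct points of a circle.
Hence $y\mapsto\min_j n_j\cdot y$ fails to be smooth on exactly $m$ half lines, and on each
of them exactly two terms attain the minimum. By the implicit function theorem in polar
coordinates, $\mathcal C$ consists near $x_0$ of $m$ smooth arcs issuing from $x_0$, along
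each of which exactly two branches are active. Thus $\mathcal C$ is a locally finite graph
without end points.

A ray that is outside $D_{t_1}$ at a time $t\le t_1$ has been straight, with direction
$n(\theta)$. It follows that $\mathcal C\cap\{T\le t_1\}$ is a compact subset of $D_{t_1}$,
and that
\begin{equation}\label{outer}
\{T>t_1\}\setminus D_{t_1}=\{x\cdot n(\theta)>\xi+t_1\}\setminus D_{t_1}.
\end{equation}

We also have the following property.
\begin{quote}
$(\ast)$ No Jordan curve in $\mathcal C\cup\{T>t_1\}$ passes through a point where
$T<t_1$.
\end{quote}
Otherwise the curve would enclose a point off $\mathcal C$ where $T<t_1$. By (\ref{ray}),
the active ray joins this point to $H$ without meeting the curve. This is impossible,
because $H$ is connected, unbounded and disjoint from the curve. Taking $t_1$ large, we see
that $\mathcal C$ has no cycles.

\vskip 5pt\noindent
c) {\it If $\mathcal C$ is not empty, some bounded region is never completely swept}. By
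b), a nonempty $\mathcal C$ contains a simple path that leaves every compact subset of
$\mathcal C$ in both directions. Thus $T\to\infty$ along both of its tails. Choose a point
$q$ on the path, and $t_1>T(q)$.

The two tails lie in different components of $\{T>t_1\}$. Otherwise we could join a point
of one tail to a point of the other by an arc in $\{T>t_1\}$. The point $q$ divides the
part of the path between these two points into two compact halves. Take the subarc from
the last intersection with one half to the next intersection with the other. Together
with a piece of the path it forms a Jordan curve through $q$, contrary to $(\ast)$.

The set (\ref{outer}) is connected. Hence one of the tails lies in a component
$O\subset D_{t_1}$ of $\{T>t_1\}$, and $O_t:=O\cap\{T>t\}$ is nonempty for every $t>t_1$.

\vskip 5pt\noindent
d) {\it Such a region cannot exist}. For $t>t_1$ define
\[
A(t)=\int_{O_t}v^2\,d^2x,\qquad M(t)=\int_{O_t}(v^2)_t\,d^2x,\qquad
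\ell(t)=\int_{W_t}\mu^2\,d\eta ,
\]
where $W_t$ is the set of $\eta$ such that $x(\eta,t)\in O$ and $T(x(\eta,t))=t$. By
(\ref{ray}), the bounded sets $W_t$ decrease with $t$. On each compact time interval,
$\ell$ is therefore the sum of a linear function and a nonincreasing one. In particular,
its increments are at most the integrals of $\dot\ell$.

Call $t$ {\it regular} if $O\cap\{T=t\}$ contains no point with three or more active
branches, and no point with two opposite active normals. Points of the first kind are
isolated. Points of the second kind are critical points of $T$ on the edges of
$\mathcal C$. By Sard's theorem, almost every $t$ is regular.

At a regular time, $O_t$ is a union of $k\ge1$ curvilinear polygons, which vary smoothly
for nearby times. They have no holes, since by (\ref{ray}) every point of $\{T\le t\}$ is
joined to $H$ within that set. Their sides are arcs of the front, with inward normal $n$
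and total length $\ell$. Their corners are convex, with exterior angles
$\beta_j\in(0,\pi)$. Relative to the rays, a corner moves into each of its two sides with
speed $\tan(\beta_j/2)$. Thus (\ref{mu}) gives
\[
\dot\ell=2\oint b\,dl-2\sum_j\tan\frac{\beta_j}{2},
\]
where the integral is over $\partial O_t$. By the coarea formula, $A$ and $M$ are locally
Lipschitz. Using (\ref{toda}), we find for almost every $t$
\[
\dot A=M-\ell,\qquad \dot M=\int_{O_t}\Delta\varphi\,d^2x-2\oint b\,dl .
\]
The sides have geodesic curvature $-b$, so the Gauss-Bonnet formula reads
\[
-\frac12\int_{O_t}\Delta\varphi\,d^2x-\oint b\,dl+\sum_j\beta_j=2\pi k .
\]
When we combine these relations, the integrals of $b$ cancel:
\begin{equation}\label{collapse}
\frac{d}{dt}\Big(\ell+\frac M2\Big)
=-2\pi k+\sum_j\Big(\beta_j-2\tan\frac{\beta_j}{2}\Big)\le-2\pi .
\end{equation}
Hence, for $t\ge t_1+1$,
\[
\dot A=2\Big(\ell+\frac M2\Big)-3\ell\le C-4\pi t .
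\]
So the area $A$ becomes negative, which is absurd. We conclude that $\mathcal C$ is empty.

\vskip 5pt\noindent
e) {\it Conclusion}. The set of $(\eta,t)$ such that $T(x(\eta,t))=t$ is closed, and it
contains a neighbourhood of $\{t=0\}$. It is also open, because $T$ coincides with a branch
near any point at which that branch is the only active one. So it is all of
$\RR\times[0,\infty)$. Therefore $x(\eta,t)\notin H$ for $t>0$, and every branch is active.
Since $\mathcal C$ is empty, the map is injective. $\Box$

\section{The longtime behaviour of the fronts}

In this section we first confine the fronts that meet the initial data to a thin layer near
$\partial D_t$. We then show that they cannot be deflected.

\state{Proposition 2} Assume (\ref{global}). For all large $t$ there is a closed set
$\Lambda_t\subset D_t$ with the following properties.

\noindent 1) Its Euclidean area is at most $Ct^{5/4}\ln t$, and
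$|x|\ge r-Ct^{3/8}\ln t$ on it.

\noindent 2) For every front with $\xi\ge-R$, the part of the front in $D_t$ lies in
$\Lambda_t$.

\noindent Moreover, the arc $\Gamma_{-R,\theta}$ lies within distance $C\sqrt t$ of the
point $r\,n(\theta)$.

\state{Proof} Fix $\theta$; all constants will be independent of it. For
$-R-2\le\xi\le-R$, write $\Gamma_\xi=\Gamma_{\xi,\theta}$ and $p=p_-=p_+$. The arc
$\Gamma_\xi$ corresponds to $|\eta|\le p$, and its end points are at distance $2p$ from
each other. Let $\Pi_{\xi,\theta}$ be the closed region bounded by $\Gamma_\xi$ and the
short arc of $\partial D_t$. By Remark 4, it is the part of $D_t$ not covered by the fronts
with the same $\theta$ and a smaller $\xi$. In particular, it shrinks as $\xi$ increases.

Put $I(\xi)=\int_{\Gamma_\xi}f|dx|$. By (\ref{compare}) and (\ref{action}), both the
Euclidean length $|\Gamma_\xi|$ and the length $\int_{-p}^p\mu^2d\eta$ in the metric $g_t$
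are at most $2p+C\ln t+I(\xi)$. Let $\xi$ run over an interval of length one. Denote by $S$
the region swept by the arcs, and by $\bar I$ the integral of $I$. By (\ref{jac}), the
Cauchy-Schwarz inequality and $2\mu\le1+\mu^2$,
\[
\bar I=\iint \frac{f\mu^2}{v}\,d\eta\,d\xi
\le\|f\|_{L^2(S)}\Big(\iint\mu\,d\eta\,d\xi\Big)^{1/2}
\le\|f\|_{L^2(S)}\big(C\sqrt t+\bar I\big)^{1/2}.
\]
In view of (\ref{energy}), this implies $\bar I\le Ct^{1/4}\|f\|_{L^2(S)}$. The interval
therefore contains a value of $\xi$ for which
\begin{equation}\label{excess}
|\Gamma_\xi|-2p\le C\ln t+Ct^{1/4}\|f\|_{L^2(S)} .
\end{equation}

We use (\ref{excess}) twice. On the interval $[-R-2,-R-1]$, together with (\ref{energy}),
it gives an arc of length $O(\sqrt t)$. Hence $\Pi_{-R-1,\theta}$ lies in a disk $B_\theta$
of radius $C\sqrt t$ centred at $r\,n(\theta)$. This proves the last assertion of the
Proposition.

On the interval $[-R-1,-R]$ we now have $S\subset B_\theta\cap D_t$. So
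$\|f\|^2_{L^2(S)}$ is at most the local energy
$E_\theta=\int_{B_\theta\cap D_t}f^2d^2x$. An arc of length $2p+\epsilon$, whose end points
are at distance $2p$, stays within distance $\frac12\sqrt{4p\epsilon+\epsilon^2}$ of the
line through them. Here that line is $x\cdot n(\theta)=r-O(1)$. Therefore
\begin{equation}\label{cap}
\Pi_{-R,\theta}\subset B_\theta\cap\{r-d(E_\theta)\le|x|\le r\},\qquad
d(E):=C\big(t^{1/4}\ln t+t^{3/8}E^{1/4}\big).
\end{equation}

Divide the circle of directions $\theta$ into $m=\lceil\sqrt t\,\rceil$ equal intervals.
The disks $B_\theta$ of the $j$-th interval lie in one disk $B'_j$ of radius $C\sqrt t$
centred on $\partial D_t$, and the disks $B'_j$ have bounded overlap. The numbers
$E'_j=\int_{B'_j\cap D_t}f^2d^2x$ thus satisfy $\sum_jE'_j\le C\ln t$. Set
\[
\Lambda_t=\bigcup_{j=1}^m\Big(B'_j\cap\{r-d(E'_j)\le|x|\le r\}\Big).
\]
The lower bound for $|x|$ in 1) is immediate. By H\"older's inequality, the area of
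$\Lambda_t$ is at most
\[
C\sqrt t\,\sum_j d(E'_j)
\le C\sqrt t\,\big(m\,t^{1/4}\ln t+t^{3/8}m^{3/4}(\ln t)^{1/4}\big)\le Ct^{5/4}\ln t .
\]

To prove 2), let $x\in D_t\setminus\Lambda_t$. By (\ref{cap}), $x$ lies in none of the
regions $\Pi_{-R,\theta}$. By Remark 4, for each $\theta$ exactly one front $(\xi,\theta)$
with $\xi<-R$ passes through $x$. Its angle $\vartheta$ at $x$ depends continuously on
$\theta$. The map $\theta\mapsto\vartheta$ is injective, because distinct labels give
disjoint orbits in the phase space. A continuous injection of the circle into itself is
onto. So every front through $x$ has $\xi<-R$. $\Box$

\state{Proposition 3} Assume (\ref{global}), and let $-R<\xi_1<R$. If all the fronts with
$\xi\le\xi_1$ escape, then they are all transparent.

\head{Remark 6} A front with $\sigma_2\neq0$ travels a distance of order $t$ inside
$\Lambda_t$. An open family of such fronts fills a phase volume of order at least $t$, over
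an area of order at most $t^{5/4}$ (up to logarithms). Their directions must then spread
over an angle of at least about $t^{-1/4}$. The proof shows that the energy (\ref{energy})
is too small to guide fronts with such a spread.

\state{Proof} We consider the labels with $-R\le\xi\le\xi_1$, and large $t$. Let $\psi$ be
the polar angle of $x$. By Proposition 2 the arcs $\Gamma=\Gamma_{\xi,\theta}$ avoid the
origin, so the increment $\Psi=\int_\Gamma d\psi$ depends continuously on the label. From
the position of the end points,
\begin{equation}\label{polar}
\Psi=\sigma_2+\arcsin\frac{p_-}{r}+\arcsin\frac{p_+}{r}
\end{equation}
modulo $2\pi$. For $\xi=-R$ this holds exactly, by the last assertion of Proposition 2. By
continuity it holds exactly for all the labels. Comparing with (\ref{action}), we obtain
\[
\int_\Gamma\alpha=r\Psi+O(\ln t)
=\int_\Gamma\frac{r}{|x|}\cos(\vartheta-\psi)\,|dx|+O(\ln t).
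\]
On $\Lambda_t$ we have $0\le r/|x|-1\le Ct^{-5/8}\ln t$. Hence (\ref{compare}) gives
\begin{equation}\label{kinetic}
\int_\Gamma\big(1-\cos(\vartheta-\psi)\big)|dx|
\le\int_\Gamma\big(f+Ct^{-5/8}\ln t\big)|dx|+C\ln t .
\end{equation}

Suppose that $\sigma_2$ does not vanish identically. It vanishes at $\xi=-R$, so there is a
closed disk $U$ of labels, independent of $t$, on which $0<c\le|\sigma_2|\le1$. Let
$\rho(x)\in[0,2\pi]$ be the measure of the set of angles $\vartheta$ such that
$(x,\vartheta)$ lies on an arc $\Gamma$ with label in $U$. It vanishes outside $\Lambda_t$.
Put
\[
Z=\int v\rho\,d^2x,\qquad Q=\int v\rho^3\,d^2x .
\]
By (\ref{liou}), $|dx|\,d\xi\,d\theta=v\,d^2x\,d\vartheta$, so that
$Z=\int_U|\Gamma|\,d\xi\,d\theta$. By (\ref{polar}), the end points of each of these arcs
are at least $ct$ apart. Therefore
\begin{equation}\label{Zlow}
Z\ge ct .
\end{equation}
Since $v\le1+f$, Proposition 2 and (\ref{energy}) give
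$\int_{\Lambda_t}v\,d^2x\le Ct^{5/4}\ln t$. By H\"older's inequality,
\begin{equation}\label{Qlow}
Z^3\le C\,Q\;t^{5/2}\ln^2t .
\end{equation}

We now bound $Q$ from above. The integral of $1-\cos(\vartheta-\psi)$ over a set of angles
of measure $\rho$ is at least $\rho-2\sin(\rho/2)\ge c\rho^3$. Integrating (\ref{kinetic})
over $U$, we get
\[
Q\le C\int v\rho f\,d^2x+CZ\,t^{-5/8}\ln t+C\ln t .
\]
Where $v>2$ we have $v\rho f\le4\pi f^2$, so this set contributes $O(\ln t)$ to the
integral. By the Cauchy-Schwarz inequality, the set where $v\le2$ contributes at most
\[
\sqrt2\,\|f\|_{L^2(D_t)}\Big(\int v\rho^2d^2x\Big)^{1/2}\le C(\ln t)^{1/2}(ZQ)^{1/4}.
\]
Young's inequality and (\ref{Zlow}) now yield
\[
Q\le C\big(Z^{1/3}+Zt^{-5/8}\big)\ln t\le CZ\,t^{-5/8}\ln t .
\]
Inserting this in (\ref{Qlow}), we find $Z^2\le Ct^{15/8}\ln^3t$. For large $t$ this
contradicts (\ref{Zlow}).

Hence $\sigma_2=0$ for $\xi\le\xi_1$. Then (\ref{area}) gives $\partial_\xi\sigma_1=0$, and
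$\sigma_1$ vanishes because it does so at $\xi=-R$. $\Box$

\section{Trivial scattering and wave breaking}

In this section we complete the proof of the Theorem, by showing that (\ref{global})
forces the data to vanish. Fronts are taken at $t=0$ unless a time is indicated.

Let $\xi_*$ be the supremum of the numbers $\xi_1<R$ such that all the fronts with
$\xi\le\xi_1$ escape. The escaping labels form an open set, so $\xi_*>-R$. By
Proposition 3, all the fronts with $\xi<\xi_*$ are transparent.

\head{The transparent fronts are simple}. Fix $\theta$. For $\xi<\xi_*$, the solution $J$
of (\ref{jacobi}) equals $1$ on both straight ends. Its zeros are simple, and they lie in an
interval of $\eta$ that is bounded locally uniformly in $\xi$. Their number is thus locally
constant in $\xi$. It is zero for $\xi\le-R$, so
\begin{equation}\label{Jpos}
J>0\qquad\mbox{for }\xi<\xi_* .
\end{equation}

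Among these fronts, being simple is an open condition. If it fails, there is therefore a
least value $\xi_0\in(-R,\xi_*)$ at which it fails. For $\xi\le\xi_0$ define
$G_\xi:\RR^2\to\RR^2$ by
\[
G_\xi(s,\eta)=
\begin{cases}
x(\xi+s,\theta,\eta,0), & s\le0,\\
x(\xi,\theta,\eta,s), & s\ge0 .
\end{cases}
\]
On both halves, $\partial_sG_\xi$ has a positive component along $n$, and
$\partial_\eta G_\xi$ is a positive multiple of $\tau$. So $G_\xi$ is a local
homeomorphism.

Let $\xi<\xi_0$. Outside $D_0$, the half $s\le0$ covers the points with
$x\cdot n(\theta)\le\xi$ once, and the other points not at all. By the first part of
Remark 4, it is mapped injectively onto the closed side behind the front. By Proposition 1,
the half $s>0$ is mapped injectively into the other side. Thus $G_\xi$ is injective.

As $\xi\uparrow\xi_0$, the maps $G_\xi$ converge locally uniformly to $G_{\xi_0}$. If
$G_{\xi_0}$ took the same value at two points, it would have degree $\pm1$ at that value on
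two disjoint small disks. The same would then hold for $G_\xi$ with $\xi$ close to $\xi_0$,
contrary to injectivity. So $G_{\xi_0}$ is injective and the front $\xi_0$ is simple, a
contradiction. All the fronts with $\xi<\xi_*$ are therefore simple.

\head{No front is trapped}. For $-R\le\xi<\xi_*$, consider the piece of the front between
the points $\xi n(\theta)\pm R\tau(\theta)$. By (\ref{area}), $\alpha$ is closed on the
surface $\theta=\mathrm{const}$, $t=0$. By Stokes' theorem, the integral of $\alpha$ over
this piece differs by a bounded amount from its value at $\xi=-R$.

The part of the piece inside $D_0$ is a simple arc. We close it by an arc of
$\partial D_0$ and apply Green's formula. This shows that the integral of $*d\phi_0$ over
it is at most
\[
\int_{D_0}|\Delta\phi_0|\,d^2x+\oint_{\partial D_0}|\nabla\phi_0|\,|dx|
\]
in absolute value. Since $dl=\alpha+\frac12*\!d\phi_0$, the length of the piece is bounded
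independently of $\xi$ and $\theta$.

By continuous dependence, all the fronts with $\xi=\xi_*$ escape. If $\xi_*<R$, openness
and the compactness of $S^1$ contradict the definition of $\xi_*$. So $\xi_*=R$. We conclude
that the fronts of all labels are transparent and simple, and that (\ref{Jpos}) holds for
all of them.

\head{Rigidity}. The last step is Hopf's integration of the Riccati equation \cite{Hopf}.
It was carried over to planes that are flat at infinity in \cite{GG}, and to magnetic flows
in \cite{Bialy}. For general scattering rigidity theorems with a magnetic field, see
\cite{DPSU,Her}. We give the short argument needed here.

By Remark 4, for each $\theta$ the map $(\xi,\eta)\mapsto x$ is now a diffeomorphism of the
plane. As in the proof of Proposition 2, it follows that every point $(x,\vartheta)$ lies on
a front with a label. By (\ref{liou}), $(\xi,\theta,\eta)$ are then global smooth
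coordinates on the phase space, and $d\xi\,d\theta\,d\eta=v^2d^2x\,d\vartheta$.

The function $w=J_\eta/J$ is smooth and vanishes for $x\notin D_0$. By (\ref{jacobi}),
\begin{equation}\label{riccati}
w_\eta+w^2+K+Nb+b^2=0 .
\end{equation}
We integrate this over the phase space. The term $w_\eta$ gives zero. So does $Nb$, whose
mean in $\vartheta$ vanishes. So does $K$, because $Kv^2=-\frac12\Delta\varphi_0$. What
remains is
\[
\int(w^2+b^2)\,v^2\,d^2x\,d\vartheta=0 .
\]
Hence $w=0$ and $\varphi_1=2b=0$. Now (\ref{riccati}) gives $K=0$. Thus $\varphi_0$ is
harmonic and compactly supported, so $\varphi_0=0$.

Only the zero solution is therefore global. Every other solution has $t_*<\infty$ and
satisfies (\ref{blowup}). This proves the Theorem. $\Box$

\end{document}
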